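# Unipotent characters of defect zero in type $D$

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Let $G$ be the group of $\mathbf F_q$-points of a simple algebraic group of type $D_n$ or ${}^2D_n$, $n\ge4$. We set $\eta=1$ in the first case and $\eta=-1$ in the second. Let $\ell$ be a prime not dividing $q$ and let $e$ be the order of $q$ modulo $\ell$. An irreducible character $\chi$ of $G$ has *defect zero* if $\ell$ does not divide $|G|/\chi(1)$. This paper answers the following questions.

(i) When does $G$ have a unipotent character of defect zero?

(ii) What is the number of such characters?

(iii) What are the answers when the Weyl group $G(2,2,n)$ is replaced by the complex reflection group $G(m,m,n)$, with the unipotent degrees of [M95]?

Simple groups of Lie type always have characters of defect zero [Mi86], [W88], but these need not be unipotent. For $GL_n$, the analogue of (i) asks for an $e$-core partition of $n$. Granville and Ono [GO96] showed that one exists whenever $e\ge4$.

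Gerber and Norton [GN26] obtained analogous results for types $B_n,C_n$, for $G(m,1,n)$, and for types $D_n,{}^2D_n$ when $e$ is odd. For even $e\ge4$ they showed that at least one of $D_n,{}^2D_n$ has a unipotent character of defect zero. Their generating functions count the two types together, and they left open the problem of separating them. The case $e=2\bmod4$ can be reduced to that of odd $e$ by changing $q$ to $-q$. This is of no help when $4$ divides $e$, and in that case the two types can indeed behave differently.

**0.2.** The answer to (i) is as follows.

(a) *If $\ell=2$, then $G$ has no unipotent character of defect zero. If $\ell$ is odd, then $G$ has one exactly under the condition in the table.*

| $e$ | $D_n$ | ${}^2D_n$ |
|---|---|---|
| $1$ | $n$ is an even square | $n$ is an odd square |
| $2$ | $n$ is a square | never |
| $4$ | always | $n$ is odd |
| $3$, or $\ge5$ | always | always |

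The first two rows are the known existence conditions for cuspidal unipotent characters [L77] and their transform under $q\mapsto-q$. The answer to (ii) is 4.4(a).

**0.3.** We deduce 0.2(a) from the answer to (iii). Let $m\ge2$, let $\eta$ be an $m$-th root of $1$ and let $\zeta$ be any root of $1$. The unipotent degrees of $G(m,m,n)$ with twist $\eta$ are indexed by symbols of rank $n$ and twist $\eta$. The degrees which vanish at $\zeta$ to the same order as the order polynomial correspond to the symbols called $\zeta$-cores. (See §1 for the definitions.)

(a) *Let $n\ge2$ and $\zeta^m\ne1$. There is a $\zeta$-core of rank $n$ and twist $\eta$, except when $m=2$, $\zeta^2=-1$, $\eta=-1$ and $n$ is even. In that case there is none.*

(b) *Let $n\ge2$ and $\zeta^m=1$. Set $\theta=\eta\zeta^n$. There is a $\zeta$-core of rank $n$ and twist $\eta$ exactly under the condition in the table.*

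| $m$ | $\theta$ | condition |
|---|---|---|
| $2$ | any | $n$ is a square and $\theta=(-1)^n$ |
| $3$ | $1$ | $n=a^2+ab+b^2$ with $a,b\in\mathbf Z$, and $3\mid n$ |
| $3$ | $\ne1$ | $n=a^2+ab+b^2$ with $a,b\in\mathbf Z$, and $3\nmid n$ |
| $4$ | $1$ | $n=3\bmod4$; or $n=2k$ with $k\ne3\bmod4$ and $k$ not of the form $4^a(8b+7)$ |
| $4$ | $-1$ | $n=1\bmod4$; or $n=2k$ with $k\ne0,4,7\bmod8$ |
| $4$ | $\ne\pm1$ | $n$ is odd |
| $5$ | $1$ | $n\ne\pm1\bmod5$ |
| $5$ | $\ne1$ | always |
| $\ge6$ | any | always |

In particular, $G(m,m,n)$ has a cuspidal unipotent degree for all $m\ge6$, $n\ge2$.

**0.4.** A core is an array of integers and its rank is a quadratic function of the entries. Permuting a column preserves the rank but can change the twist, and this change is controlled by the sum of the column. So we need arrays with given rank and prescribed column sums. We build them from three pairs of integers. After replacing each pair by its sum and difference, we prescribe the sums and obtain the differences from the three square theorem. The theorem of [GO96] is not used.

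**0.5.** We use the theorem of Legendre and Gauss in the following form (see [G85, Ch. 4]).

(a) *A positive integer $N$ is a sum of three squares if and only if it is not of the form $4^a(8b+7)$. If $N\ne0,4,7\bmod8$, then $N=A^2+B^2+C^2$ with $\gcd(A,B,C)=1$.*

Taking $N=8k+3$, we see that any $k\in\mathbf N$ is a sum of three triangular numbers.

## Contents

1. Symbols.
2. Existence.
3. Cuspidality.
4. Enumeration.
5. Comments.

## 1. Symbols

**1.1.** Let $m\ge1$ and let $\mu=\mu_m$ be the group of $m$-th roots of $1$ in $\mathbf C$. Let $X$ be an indeterminate. Let $M$ be the multiplicative group of monomials $\omega X^a$ with $\omega\in\mu$, $a\in\mathbf Z$. Let $M_-$ be the set of monomials of negative degree.

A *symbol* is a subset $\Lambda\subset M$ such that $\Lambda-M_-$ and $M_--\Lambda$ are finite, with the same number of elements. We set
$$\operatorname{wt}(\Lambda)=\prod_{u\in\Lambda-M_-}u\ \prod_{v\in M_--\Lambda}v^{-1}=\eta X^n .$$
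We call $n$ the *rank* and $\eta$ the *twist* of $\Lambda$. We have $n\ge0$, with equality only for $\Lambda=M_-$.

A *hook* of $\Lambda$ is a pair $(u,v)$ with $u\in\Lambda$, $v\in M-\Lambda$ and $\deg u>\deg v$. There are finitely many hooks, and there is at least one if $n>0$. We set
$$H_\Lambda(X)=\prod_{(u,v)\text{ hook}}(u/v-1).$$
The group $\mu$ acts on symbols by multiplication. This action preserves $\operatorname{wt}(\Lambda)$ and $H_\Lambda$.

**1.2.** The usual notation for $\Lambda$ lists the $m$ rows $\{a;\ \omega X^a\in\Lambda\}$, truncated at a common large negative number and shifted. The following known facts are all that we need from representation theory.

(a) *Let $m=2$ and let $G$ be as in 0.1. The unipotent characters of $G$ are indexed by the $\mu$-orbits of symbols of rank $n$ and twist $\eta$, a symbol with $\Lambda=-\Lambda$ being counted twice. If $\chi$ corresponds to $\Lambda$, then $|G|/\chi(1)=\pm2^bq^aH_\Lambda(q)$ for some $a,b\in\mathbf N$.*

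The parametrization is due to Lusztig [L77]. His symbols of defect $0\bmod4$ have twist $1$ and those of defect $2\bmod4$ have twist $-1$. The hook form of the degree formula is due to Olsson [O86]; see also [GM20, §4.4]. Our hooks comprise his hooks and cohooks.

For any $m\ge2$, Malle [M95] attaches unipotent degrees to $G(m,m,n)$ and to its twists by elements of $G(m,1,n)$. We label a twist by the $\eta\in\mu$ for which the order polynomial is, up to a scalar and a power of $X$,
$$(\eta X^n-1)\prod_{i=1}^{n-1}(X^{mi}-1).$$
Galois conjugate twists have Galois conjugate degrees.

(b) *The unipotent degrees are indexed by the $\mu$-orbits of symbols of rank $n$ and twist $\eta$, an orbit with stabilizer of order $t$ being counted $t$ times. The order polynomial divided by the degree attached to $\Lambda$ is $H_\Lambda$, up to a scalar and a power of $X$.*

The proofs of 0.3(a),(b) depend only on the definitions in 1.1 and 1.3.

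**1.3.** Let $\zeta$ be a root of $1$. Let $z(\Lambda)$ be the order of vanishing of $H_\Lambda$ at $\zeta$. Since each factor of $H_\Lambda$ has simple roots, $z(\Lambda)$ is the number of hooks $(u,v)$ with $u(\zeta)=v(\zeta)$. We say that $\Lambda$ is a *$\zeta$-core*, or simply a core, if $z(\Lambda)=0$.

For $\omega\in\mu$, the substitution $X\mapsto\omega X$ is an automorphism of $M$ which preserves degrees. Hence:

(a) *The $\zeta$-cores of rank $n$ and twist $\eta$ are in bijection with the $\omega^{-1}\zeta$-cores of rank $n$ and twist $\eta\omega^n$.*

**1.4.** We describe cores by integer coordinates, as is done for partitions in [GKS90]. The underlying decomposition into runners is that of [O86], [M95].

Let $d$ be the least integer $\ge1$ with $\zeta^d\in\mu$. The kernel of the homomorphism $M\to\mathbf C^*$, $u\mapsto u(\zeta)$, is generated by $\tau=\zeta^{-d}X^d$. Fix a generator $\xi$ of $\mu$. The cosets of this kernel are the $md$ sets
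$$R_{ij}=\{\xi^iX^j\tau^t;\ t\in\mathbf Z\},\qquad i\in\mathbf Z/m,\quad 0\le j<d .$$
A symbol $\Lambda$ is a core if and only if for each $i,j$ there is an integer $c_{ij}$ such that
$$\Lambda\cap R_{ij}=\{\xi^iX^j\tau^t;\ t<c_{ij}\}.$$
For $M_-$ all $c_{ij}$ are zero. Thus the cores are identified with the $m\times d$ integer arrays $c=(c_{ij})$ whose entries have sum $0$.

The contribution of $R_{ij}$ to $\operatorname{wt}(\Lambda)$ is $(\xi^iX^j)^{c_{ij}}\tau^{c_{ij}(c_{ij}-1)/2}$, whatever the sign of $c_{ij}$. We set
$$s_j=\sum_ic_{ij},\qquad Q=\frac12\sum_{i,j}c_{ij}^2\in\mathbf N,\qquad L=\sum_{i,j}i\,c_{ij}\in\mathbf Z/m .$$
Multiplying the contributions, we find that the rank and twist of $c$ are

(a) $\displaystyle n=dQ+\sum_jj\,s_j,\qquad\eta=\zeta^{-dQ}\xi^L.$

**1.5.** Permuting the entries within a column does not change $Q$ or $n$. Shifting column $j$ cyclically by one step adds $s_j$ to $L$. Hence:

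(a) *If there is a core of rank $n$ with $s_0$ prime to $m$, then there are cores of rank $n$ with every twist.*

**1.6.** The map $(a,b)\mapsto(\sigma,x)=(a+b,a-b)$ is a bijection from $\mathbf Z^2$ to the set of pairs of integers of equal parity. It satisfies $a^2+b^2=(\sigma^2+x^2)/2$. We show:

(a) *For any $Q\ge1$ there are three pairs of integers, with sums $1,-1,0$, whose six squares add up to $2Q$.*

(b) *For any $Q\ge2$ there are three pairs of integers, with sums $1,1,-2$, whose six squares add up to $2Q$.*

We must find differences $x_1,x_2,x_3$, with $x_1,x_2$ odd and $x_3$ even, such that $x_1^2+x_2^2+x_3^2$ equals $4Q-2$ in case (a) and $4Q-6$ in case (b). This number is positive and is $2\bmod4$. By 0.5(a) it is a sum of three squares, and exactly two of them must be odd. This proves (a),(b).

## 2. Existence

**2.1.** In this section we assume that $m\ge2$ and $\zeta^m\ne1$, that is, $d\ge2$. We prove 0.3(a), in fact for all $n\ge1$. Any entry of an array which is not specified is zero.

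**2.2.** Assume that $d\ge3$. We construct a core of rank $n$ with $s_0=1$. Since $m\ge2$, each column has room for a pair.

Suppose that $d\nmid n$. Write $n=dQ-j$ with $Q\ge1$ and $1\le j\le d-1$. Take the pairs in 1.6(a). Put the pair with sum $1$ in column $0$, the pair with sum $-1$ in column $j$, and the pair with sum $0$ in a third column. By 1.4(a) the rank is $dQ-j=n$.

Suppose that $n=dQ$ with $Q\ge2$. Put the pairs in 1.6(b) in columns $0,1,2$, so that $(s_0,s_1,s_2)=(1,-2,1)$. Then $\sum js_j=0$ and the rank is $n$.

Suppose that $n=d$. Set
$$c_{0,0}=c_{0,1}=1,\qquad c_{0,2}=c_{1,d-1}=-1 .$$
Then $Q=2$ and the rank is $2d+1-2-(d-1)=d$.

In each case 1.5(a) shows that every twist occurs in rank $n$.

**2.3.** Assume that $d=2$ and $m\ge4$. Now a column has room for two pairs.

Suppose that $n=2Q-1$ is odd. Take the pairs in 1.6(a). Put those with sums $1,0$ in column $0$ and the remaining one in column $1$. The rank is $n$ and $s_0=1$, so 1.5(a) applies.

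Suppose that $n=2Q-2$ is even, so that $Q\ge2$. Take the pairs in 1.6(b). Put those with sums $1,1$ in column $0$, the first of them in rows $0,1$. Put the remaining pair in column $1$. The rank is $n$.

Interchanging the two entries of the first pair changes $L$ by their difference, which is odd. Starting from either of these two arrays, cyclic shifts of column $0$ change $L$ by arbitrary multiples of $s_0=2$. Thus $L$ takes all values in $\mathbf Z/m$ while $Q$ stays fixed. Every twist occurs.

**2.4.** Assume that $d=2$ and $m=3$. Then $-\zeta\in\mu$, so by 1.3(a) we may assume that $\zeta=-1$. The twist is then $\xi^L$.

This time we use the rows as pairs. Set $\sigma_i=c_{i0}+c_{i1}$ and $x_i=c_{i0}-c_{i1}$. Since $\sum\sigma_i=0$, formula 1.4(a) becomes
$$n=\frac12\sum_i\sigma_i^2+\sum_i\frac{x_i(x_i-1)}2,\qquad L=\sigma_1+2\sigma_2 .$$
Replacing $x_i$ by $1-x_i$ changes its parity and preserves $x_i(x_i-1)/2$. Hence, for any given $\sigma_i$, the second sum can be any sum of three triangular numbers. By 0.5 it can be any element of $\mathbf N$.

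Taking $(\sigma_i)=(0,0,0)$ gives $L=0$ in every rank. Taking $(\sigma_i)=\pm(1,-1,0)$ gives $L=\mp1$ in every rank $\ge1$.

**2.5.** Assume that $d=2$ and $m=2$, so that $\zeta^2=-1$. A core is given by its column sums $s,-s$ and by the differences $x=c_{00}-c_{10}$, $y=c_{01}-c_{11}$. The only condition is $s=x=y\bmod2$. We have
$$Q=(2s^2+x^2+y^2)/4,\qquad L=-(x+y)/2,$$
$$n=2Q-s,\qquad\eta=(-1)^{Q+L}.$$
In particular $s=n\bmod2$, and
$$4n+1=(2s-1)^2+(x+y)^2+(x-y)^2 .$$
We show:

(a) *For any $n\ge1$ there is a core of rank $n$ with $(x,y)\ne(0,0)$.*

By 0.5(a) we can write $4n+1=A^2+B^2+C^2$ with $\gcd(A,B,C)=1$, where $A$ is odd and $B,C$ are even. Since $4n+1>1$, we have $(B,C)\ne(0,0)$. Set $x=(B+C)/2$ and $y=(B-C)/2$; these have equal parity. The integers $(1+A)/2$ and $(1-A)/2$ have opposite parities. Let $s$ be the one with the parity of $x$. This proves (a).

If $n$ is odd then $s$ is odd, and both twists occur by 1.5(a).

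If $n$ is even then $s,x,y$ are even for every core of rank $n$. Hence $Q=x/2+y/2=L\bmod2$, so $\eta=1$. Thus twist $1$ occurs and twist $-1$ does not.

This completes the proof of 0.3(a).

## 3. Cuspidality

**3.1.** In this section we prove 0.3(b). We assume that $n\ge2$ and $\zeta\in\mu$. By 1.3(a) we may replace $(\zeta,\eta)$ by $(1,\theta)$. A core is then a vector $c=(c_i)_{i\in\mathbf Z/m}$ of integers with sum $0$, and
$$n=\frac12\sum_ic_i^2,\qquad\theta=\xi^L,\qquad L=\sum_ii\,c_i .$$
The entries may be permuted freely without changing $n$. Replacing $c$ by $-c$ replaces $\theta$ by $\theta^{-1}$.

**3.2.** If $m=2$, then $c=(a,-a)$. We have $n=a^2$ and $\theta=(-1)^a=(-1)^n$.

If $m=3$, then $c=(a,b,-a-b)$. We have $n=a^2+ab+b^2$ and $L=a-b\bmod3$, so that $n=L^2\bmod3$.

This gives the rows of the table with $m=2,3$.

**3.3.** Assume that $m=4$. The map
$$c\mapsto(x,y,w)=(c_1+c_3,\ c_2+c_3,\ c_1+c_2)$$
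is a bijection from the cores to the integer triples with even sum. We have
$$2n=x^2+y^2+w^2,\qquad L=x+2y\bmod4 .$$

Suppose that $n$ is odd. By 0.5(a) there is such a triple, and two of its entries are odd. Taking $x$ odd gives both values $\theta\ne\pm1$. If instead $x$ is the even entry, then $2n=x^2+2\bmod8$ and $L=x+2\bmod4$. Hence $\theta=-1$ if $n=1\bmod4$, and $\theta=1$ if $n=3\bmod4$.

Suppose that $n=2k$. Then $x,y,w$ are even, and
$$k=(x/2)^2+(y/2)^2+(w/2)^2,\qquad\theta=(-1)^{x/2}.$$
So $\theta=1$ occurs exactly when $k$ is a sum of three squares which are not all odd. Likewise $\theta=-1$ occurs exactly when $k$ is a sum of three squares which are not all even. By 0.5(a) these are the conditions in the table.

**3.4.** Assume that $m\ge6$ is not a prime. Write $m=fg$ with $f\ge3$, $g\ge2$. The index set $\mathbf Z/m$ is the union of $f$ classes modulo $f$, each with $g$ elements. Let $\sigma_j$ be the sum of the entries of $c$ in class $j$. Then
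$$L=\sum_jj\,\sigma_j\bmod f .$$
Moving each entry of class $0$ from position $i$ to position $i+f$ adds $f\sigma_0$ to $L$. It is therefore enough to find, for each $\delta\in\mathbf Z/f$, a core of rank $n$ with $\sigma_0=1$ and $\sum j\sigma_j=\delta$.

If $\delta\ne0$, take the pairs in 1.6(a) with $Q=n$. Put the pair with sum $1$ in class $0$, the pair with sum $-1$ in class $-\delta$, and the last pair in a third class.

If $\delta=0$, take the pairs in 1.6(b) with $Q=n$. Place them so that $(\sigma_0,\sigma_1,\sigma_2)=(1,-2,1)$.

Thus every $\theta$ occurs.

**3.5.** In the rest of this section $m$ is a prime $\ge5$. We show:

(a) *If the entries of a core $c$ are not all congruent modulo $m$, then the rearrangements of $c$ give every $L\ne0$.*

Interchanging two incongruent entries changes $L$, so some rearrangement has $L\ne0$. Multiplying the indices by the units of $\mathbf Z/m$ then gives all nonzero values.

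For $L=0$ we use a theorem of Gács, Héger, Nagy and Pálvölgyi [GHNP10]. We call $c$ *exceptional* if its reduction modulo $m$ is a rearrangement of
$$(a,\dots,a,a+b,a-b),\qquad b\ne0 .$$
Their theorem states:

(b) *If $c$ is not exceptional, then some rearrangement of $c$ has $L=0$.*

For exceptional $c$ we have $2n=ma^2+2b^2\bmod m$. Hence:

(c) *If $c$ is exceptional, then $n=b^2\bmod m$.*

**3.6.** Assume that $m=5$. By 0.5(a) we can write $8n-5=A^2+B^2+C^2$ with $A,B,C$ odd and $\gcd(A,B,C)=1$. Changing the sign of $A$ if necessary, we may assume that $A+B+C=1\bmod4$. The five numbers
$$\frac{A+B+C-1}4,\quad\frac{A-B-C-1}4,\quad\frac{-A+B-C-1}4,\quad\frac{-A-B+C-1}4,\quad1$$
are integers with sum $0$, and their squares add up to $2n$. They form a core of rank $n$.

Each of $A,B,C$ is the sum of two of the first four entries minus the other two. So these entries are not all congruent modulo $5$. By 3.5(a), every $\theta\ne1$ occurs. If $n\ne\pm1\bmod5$, then the core is not exceptional by 3.5(c), and $\theta=1$ occurs by 3.5(b).

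Conversely, let $c$ be any core of rank $n$ with $L=0$. We regard $c$ as a function $\mathbf F_5\to\mathbf F_5$. The functions with $\sum c_i=\sum ic_i=0$ form a space of dimension $3$. It contains $1,i,i^2$, so $c_i=\alpha i^2+\beta i+\gamma$ for some $\alpha,\beta,\gamma$. Since $\sum_ii^t=0$ for $0\le t\le3$ and $\sum_ii^4=-1$, we get $2n=-\alpha^2$ in $\mathbf F_5$. Thus $n=0,2$ or $3\bmod5$.

**3.7.** Assume that $m\ge7$. Let $c$ consist of the three pairs in 1.6(b), with $Q=n$, and of $m-6$ zeros. The pair sums $1$ and $-2$ are incongruent modulo $m$. So 3.5(a) applies and every $\theta\ne1$ occurs. It remains to find a core of rank $n$ which is not exceptional.

Suppose that $c$ is exceptional, with $a,b$ as in 3.5. Only two entries differ from $a$ modulo $m$, so some pair is congruent to $(a,a)$. No pair sum is zero modulo $m$, hence $a\ne0$. The $m-6$ zeros are therefore among the two entries which differ from $a$. This forces $m=7$.

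At least two of the pairs are now congruent to $(a,a)$. Their sums are congruent, so $2a=1$ and $a=4$ in $\mathbf F_7$. The zero entry is $a\pm b$, so $b^2=a^2=2$. By 3.5(c) we have $n=2\bmod7$.

We are left with the case $m=7$, $n=2\bmod7$. Here we let $c$ consist of the pairs in 1.6(a), with $Q=n$, and of one zero. Suppose that this $c$ is exceptional. If $a\ne0$, then as above two pairs have congruent sums, which is false. If $a=0$, then the pairs with sums $1,-1$ each contain exactly one entry which is nonzero modulo $7$. Hence $b=\pm1$ and $n=1\bmod7$, which is also false.

This completes the proof of 0.3(b).

**3.8.** We now prove 0.2(a). Take $m=2$. By 1.2(a), up to sign and powers of $2$ and $q$, the number $|G|/\chi(1)$ is a nonempty product of factors $\pm q^h-1$, one for each hook. If $\ell=2$, these factors are even.

Assume that $\ell$ is odd and let $\zeta$ be a root of $1$ of order $e$. Then $\ell$ divides $\pm q^h-1$ if and only if $\pm\zeta^h=1$. So $\chi$ has defect zero if and only if its symbol is a $\zeta$-core. For $e\ge3$ we apply 0.3(a). For $e=1,2$ we apply the row $m=2$ of 0.3(b).

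## 4. Enumeration

**4.1.** We return to arbitrary $m\ge1$ and $\zeta$. Let $\Lambda$ be a symbol. In each $R_{ij}$ we push the elements of $\Lambda$ towards lower degrees as far as possible, keeping their order. This produces a core $\Lambda_0$. The numbers of steps taken by the elements of $\Lambda\cap R_{ij}$ form a partition. In this way the symbols are in bijection with the cores together with $md$ partitions (compare [O86], [M95]).

The size of the partition attached to $R_{ij}$ is the number of hooks contained in $R_{ij}$. So the sizes add up to $z(\Lambda)$, and

(a) $\operatorname{wt}(\Lambda)=\operatorname{wt}(\Lambda_0)\,\tau^{z(\Lambda)}$.

**4.2.** Let $x$ be an indeterminate. We set
$$E(x)=\prod_{i\ge1}(1-x^i),\qquad\Theta_r(x)=\sum_{c\in\mathbf Z^r,\ \sum c_i=0}x^{\sum c_i^2/2}.$$
Let $A_{m,\zeta,\eta}(x)$ be the generating series, by rank, of the $\zeta$-cores of twist $\eta$. We show:

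(a) *For any character $\psi$ of $\mu$, of order $t$, we have*
$$\sum_{\eta\in\mu}\psi(\eta)A_{m,\zeta,\eta}(x)=\frac{\Theta_{m/t}(x^t)}{E(x^t)^{m/t}}\ E\bigl(\psi(\zeta^{-d})x^d\bigr)^{md}.$$

By orthogonality of characters this determines each $A_{m,\zeta,\eta}$.

Let $F_{m,\psi}(x)$ be the sum of $\psi(\eta)x^n$ over all symbols, where $\eta X^n=\operatorname{wt}(\Lambda)$. By 4.1, the left side of (a) is
$$F_{m,\psi}(x)\,E\bigl(\psi(\zeta^{-d})x^d\bigr)^{md}.$$
The case $\zeta=1$, $\psi=1$ of this shows that $F_{m,1}=\Theta_m/E^m$. It remains to show that $F_{m,\psi}(x)=F_{m/t,1}(x^t)$.

By the definition of a symbol, $F_{m,\psi}$ is the constant term in $y$ of
$$\prod_{\omega\in\mu}\ \prod_{a\ge0}\bigl(1+y\psi(\omega)x^a\bigr)\prod_{a>0}\bigl(1+y^{-1}\psi(\omega)^{-1}x^a\bigr).$$
Set $y'=-(-y)^t$. Carrying out the product over $\omega$ gives
$$\prod_{a\ge0}(1+y'x^{ta})^{m/t}\prod_{a>0}(1+y'^{-1}x^{ta})^{m/t}.$$
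The constant term of this is $F_{m/t,1}(x^t)$. This proves (a).

**4.3.** Let $U_{m,\zeta,\eta}(x)$ be the generating series of the $\mu$-orbits of $\zeta$-cores of twist $\eta$, each counted with the order of its stabilizer as in 1.2(b). Let $J(t)$ be the number of ordered pairs of elements which generate $\mu_t$. We show:

(a) $\displaystyle U_{m,\zeta,\eta}(x)=\frac1m\sum_{t\mid m,\ \eta^{m/t}=1}J(t)\,A_{m/t,\,\zeta^t,\,\eta}(x^t).$

A core with stabilizer of order $r$ contributes $r^2/m$ to the left side, and $r^2=\sum_{t\mid r}J(t)$. So it is enough to count the cores fixed by $\mu_t$.

The map $\Lambda\mapsto\{u^t;\ u\in\Lambda\}$ is a bijection from the $\mu_t$-stable symbols to the symbols for $\mu_{m/t}$ in the indeterminate $X^t$. The product of the elements of $\mu_tu$ is $(-1)^{t-1}u^t$, and these signs cancel in $\operatorname{wt}(\Lambda)$. So the bijection preserves $\operatorname{wt}$. It matches $\zeta$-cores with $\zeta^t$-cores, since $u(\zeta)^t=v(\zeta)^t$ if and only if $u(\zeta)=\omega v(\zeta)$ for some $\omega\in\mu_t$. This proves (a).

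**4.4.** We now take $m=2$ and $\zeta$ of order $e$. If $e$ is odd, then $d=e$ and $\zeta^d=1$. If $e$ is even, then $d=e/2$ and $\zeta^d=-1$. We set
$$\varphi(x)=\sum_{a\in\mathbf Z}x^{a^2},\qquad C_d(x)=E(x^d)^d/E(x).$$
From 3.8, 4.2(a) and 4.3(a) we obtain the answer to 0.1(ii).

(a) *Let $G$ be as in 0.1 and let $\ell$ be odd. The number of unipotent characters of $G$ of defect zero is the coefficient of $x^n$ in*
$$\frac14\,\varphi(x)C_d(x)^2+\frac\eta4\,\frac{E(\zeta^dx^d)^{2d}}{E(x^2)}+\frac{3(1+\eta)}4\,C_d(x^2).$$

The series $\varphi(x)C_d(x)^2$ is the one found in [GN26] for the two types together. The middle term separates the types, and the last term accounts for the symbols with $\Lambda=-\Lambda$.

## 5. Comments

**5.1.** Assume that $e$ is even. By Gauss' identity $\varphi(x)=E(-x)^2/E(x^2)$, the middle term in 4.4(a) is
$$\frac\eta4\,\varphi(x^d)^d\,C_d(x^2).$$
The series $\varphi$ and $C_d$ have coefficients $\ge0$. Hence, for even $e$, type $D_n$ has at least as many unipotent characters of defect zero as type ${}^2D_n$.

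For example, when $n=4$ and $e=4,6,8$, the numbers are $4,8,14$ for $D_4$ and $0,4,6$ for ${}^2D_4$.

**5.2.** Assume that $m\ge2$ and $\zeta^m\ne1$. Our results also determine all values of $z$ on the symbols of rank $n$ and twist $\eta$. By 4.1, a number $w\in\mathbf N$ is such a value if and only if there is a core of rank $n-dw$ and twist $\eta\zeta^{dw}$. Since §2 covers every rank $\ge1$, we have:

(a) *If $m=2$, $\zeta^2=-1$ and $n$ is even, the values of $z$ are the $w\le n/2$ with $(-1)^w=\eta$. In all other cases they are the $w<n/d$, together with $w=n/d$ when $\eta\zeta^n=1$.*

Thus the exception in 0.2(a) for $e=4$ is an instance of a parity rule. For even $n$, the multiplicity of $X^2+1$ in $H_\Lambda$ is always even in type $D_n$ and always odd in type ${}^2D_n$.

**5.3.** Let $S$ be the simple group $P\Omega^\pm_{2n}(q)$, $n\ge5$. By [M08, Theorems 2.4, 2.5], a unipotent character of $S$ whose symbol satisfies $\Lambda\ne-\Lambda$ is invariant under $\operatorname{Aut}(S)$ and extends to $\operatorname{Aut}(S)$. For $m=2$, the cores constructed in 2.2 and 2.5 have two unequal rows, so they satisfy $\Lambda\ne-\Lambda$. Hence:

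(a) *Let $\ell$ be a prime not dividing $q(q^2-1)$. If $S=P\Omega^-_{2n}(q)$ with $n$ even, assume also that $\ell\nmid q^2+1$. Then $S$ has an irreducible character of $\ell$-defect zero which extends to $\operatorname{Aut}(S)$.*
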